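\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,latexsym,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\IQ}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Number fields without small generators in every degree}
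\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $b$ be the least prime factor of an integer $D>1$, and let $\gamma<b/(6D(b-1))$.
We construct infinitely many totally real fields $L$ of degree $D$ in which every primitive
element has height greater than $|\Delta_L|^{\gamma}$. In every degree, prime degrees included,
this exponent is within a factor $3$ of the best possible one.
The same construction gives an interval of cluster points in a problem of Vaaler and Widmer.
Assuming the $abc$ conjecture, we raise the exponent to $1/(4D)$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}
Let $L$ be a number field of degree $D>1$ and discriminant $\Delta_L$, and write $H(\cdot)$ for the
absolute multiplicative Weil height (see \cite{BG}). Following Roy and Thunder \cite{RT} we put
\begin{alignat*}1
\delta(L)=\min\{H(\alpha);L=\IQ(\alpha)\}.
\end{alignat*}
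With constants depending only on $D$ one has
\begin{alignat}1\label{known}
|\Delta_L|^{\frac{1}{2D(D-1)}}\ll\delta(L)\ll|\Delta_L|^{\frac{1}{2D}}.
\end{alignat}
The lower bound is due to Silverman \cite{Sil}. The upper bound was proposed by Ruppert \cite{Rupp}, and was recently
proved in general by Bhargava and Vemulapalli \cite{BV1}, and by Frei, Sofos and Widmer \cite{FSW}.
Ruppert also asked whether the lower bound always gives the true order of $\delta(L)$.
It does not when $D>2$, and this leaves the following question.
\begin{question}\label{question}
For which $\gamma$ are there infinitely many number fields $L$ of degree $D$ with
\begin{alignat*}1
\delta(L)>|\Delta_L|^{\gamma}?
\end{alignat*}
\end{question}
Call such an exponent admissible, and let $b$ be the least prime factor of $D$.
By counting fields, Vaaler and Widmer \cite{VW} showed that $\gamma$ is admissible if
\begin{alignat*}1
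\gamma<\left\{
    \begin{array}{lll}
      &1/(D(b+1)):&\text{ if }b\leq 3,\\
      &{1}/{(2D(b+1))}+{1}/{(Db^2(b+1))}:&\text{ otherwise.}
\end{array} \right.
\end{alignat*}
For $D=5$ their method allows $\gamma<1/30$. Dubickas \cite[Theorem 1]{Dub} obtained the range
$\gamma<(D+1)/(2D^2(D-1))$ for odd $D$, and Widmer \cite[Theorem 2]{Wid} obtained $\gamma<1/(2D(b-1))$,
which is optimal for even $D$. Bhargava and Vemulapalli \cite{BV2} reached $\gamma<1/(3D)$ whenever $3$ divides $D$.
For prime $D$ all these exponents are $O(D^{-2})$. Our main result improves on them whenever $b\geq5$.

\begin{theorem}\label{th1}
Let $D>1$, let $b$ be the least prime factor of $D$, and suppose that
\begin{alignat*}1
\gamma<\frac{b}{6D(b-1)}.
\end{alignat*}
Then there are infinitely many totally real number fields $L$ of degree $D$ with
\begin{alignat*}1
\delta(L)>|\Delta_L|^{\gamma}.
\end{alignat*}
\end{theorem}
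For prime $D$ the condition reads $\gamma<1/(6(D-1))$. In terms of the Mahler measure $H(\alpha)^D$,
each degree has infinitely many fields all of whose generators have measure greater than $|\Delta_L|^{1/6}$,
while by (\ref{known}) some generator has measure $\ll|\Delta_L|^{1/2}$.

For prime $D$ our fields are the real subfields of radical extensions $K(\theta)$ of varying imaginary quadratic
fields $K$. A generator is a rational function of $\theta$ of some degree $e\leq D/2$.
If $e$ is close to $D/2$, the totally ramified primes force its height to be large. If $e$ is small, we get the same
conclusion from the class group of $K$, by building $\theta$ from an ideal class whose first few powers contain no
integral ideal of small norm. These fields also show that every point of $[1/(2D(D-1)),1/(6(D-1))]$ is a cluster point of
$\log\delta(L)/\log|\Delta_L|$ when $D>3$ (see Corollary \ref{corcluster}).

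The main term in Schanuel's count \cite{Sch} of the elements of $L$ of bounded height reaches $1$ at height about
$|\Delta_L|^{1/(4D)}$. This heuristic suggests that every $\gamma<1/(4D)$ is admissible.
We have not been able to prove this unconditionally in all degrees, but we can reduce it to a standard conjecture.

\begin{theorem}\label{th2}
Let $D>1$ be odd. Suppose that the $abc$ conjecture holds, or that $5$ divides $D$.
Then there are a constant $c_D>0$ and infinitely many number fields $L$ of degree $D$ with
\begin{alignat*}1
\delta(L)>c_D|\Delta_L|^{\frac{1}{4D}}.
\end{alignat*}
\end{theorem}
The conjecture is used only to produce almost squarefree values of one binary form.
Both proofs were guided by the way rank two bundles bound the gonality of a curve on a surface,
as in the work of Lazarsfeld \cite{Laz} and Reider \cite{Rei}, although we use none of their results.

Throughout, $\Qbar\subset\IC$ and $h=\log H$. The dependence of the constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$
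is specified in each section.

\section{Radical extensions: height versus resultant}\label{radical}
For a place $v$ of a number field $k$ let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\IQ$,
and fix an extension of it to $\Qbar$. We put $w_v=[k_v:\IQ_v]/[k:\IQ]$. For finite $v$ we choose a uniformizer
$\pi_v\in k$, and we normalize $\ord_v\pi_v=1$. In this section the implied constants depend only on $n$.

Let $n\geq2$, let $X^n-\beta$ be irreducible in $k[X]$, and let $\theta=\theta_1,\ldots,\theta_n$ be its roots.
Let $S_+$ and $S_-$ be disjoint finite sets of finite places such that $\ord_v\beta\equiv\pm1 \pmod n$ for $v\in S_\pm$,
and suppose that
\begin{alignat*}1
\lambda=-\sum_{v\in S_+}w_v\log|\pi_v|_v=-\sum_{v\in S_-}w_v\log|\pi_v|_v.
\end{alignat*}
We set $\rho_v=|\theta|_v|\pi_v|_v^{\mp1/n}$ for $v\in S_\pm$, and $\rho_v=|\theta|_v$ for all other $v$.
Then $\sum_vw_v\log\rho_v=0$. For $A=\sum A_jX^j$ and $B=\sum B_jX^j$ in $k[X]$ we write
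\begin{alignat*}1
\|A,B\|_v=\max_j\,\max\{|A_j|_v,|B_j|_v\}\rho_v^j.
\end{alignat*}
Like the argument of Dubickas \cite{Dub}, the next proof exploits the fractional valuations of the powers of $\theta$.

\begin{proposition}\label{propresultant}
Let $A,B\in k[X]$ be coprime, and suppose that $e=\max\{\deg A,\deg B\}$ satisfies $1\leq e\leq n/2$. Then
\begin{alignat*}1
n\,h\left(\frac{A(\theta)}{B(\theta)}\right)\geq(n-2e)\sum_vw_v\log\|A,B\|_v+e\lambda-O(1).
\end{alignat*}
\end{proposition}
\begin{proof}
Let $R\in k^*$ be the resultant of $A$ and $B$, both regarded as polynomials of degree $e$. Fix a place $v$.
If $v\in S_\pm$ we can choose $t\in k$ with $|t|_v=\rho_v$, and otherwise we take $t=\theta$.
Let $u$ be a coefficient of $A(tX)$ or $B(tX)$ with $|u|_v=\|A,B\|_v$. The polynomials
$\tilde A=A(tX)/u$ and $\tilde B=B(tX)/u$ have resultant $\tilde R=t^{e^2}u^{-2e}R$. Put
\begin{alignat*}1
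z_i=\theta_i/t,\qquad m_i=\max\{|\tilde A(z_i)|_v,|\tilde B(z_i)|_v\}.
\end{alignat*}
We claim that
\begin{alignat}1\label{local}
m_1\cdots m_n\geq C_v|\tilde R|_v,
\end{alignat}
where $C_v=|\pi_v|_v^{-e}$ if $v\in S_-$, where $C_v\gg1$ if $v\notin S_+\cup S_-$ is infinite or divides $n$,
and where $C_v=1$ in all other cases.

First let $v\notin S_+\cup S_-$. The $z_i$ are the $n$-th roots of unity, and we number them so that
$m_1\leq\cdots\leq m_n$. Lagrange interpolation at $z_1,\ldots,z_{e+1}$ gives $m_{e+1}\gg1$, and hence $m_i\gg1$ for $i>2e$.
The matrix with the rows
\begin{alignat*}1
\bigl(z_i^l\tilde A(z_i),\,z_i^l\tilde B(z_i)\bigr)_{0\leq l<e}\qquad(1\leq i\leq 2e)
\end{alignat*}
has determinant $\pm\tilde R\prod_{i<j\leq2e}(z_i-z_j)$. Thus $|\tilde R|_v\ll m_1\cdots m_{2e}$.
If $v$ is finite and does not divide $n$, the $z_i-z_j$ are units, and all these constants can be taken to be $1$.

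Next let $v\in S_+$, so that $|z_i|_v=|\pi_v|_v^{1/n}$. The coefficients of $\tilde A$ and $\tilde B$ are $v$-integral
elements of $k$. Let $j$ be the least index for which $\tilde A_j$ or $\tilde B_j$ is a unit.
As $e<n$, the nonzero terms of $\tilde A(z_i)$ have distinct absolute values, and so have those of $\tilde B(z_i)$.
Hence $m_i\geq|\pi_v|_v^{j/n}$. On the other hand, $j$ columns of the Sylvester matrix are divisible by $\pi_v$,
so that $|\tilde R|_v\leq|\pi_v|_v^j$.

For $v\in S_-$ we apply the last argument to $X^e\tilde A(1/X)$, $X^e\tilde B(1/X)$ and the points $1/z_i$.
This produces the extra factor $\prod_i|z_i|_v^e=|\pi_v|_v^{-e}$, and (\ref{local}) is proved.

We can rewrite (\ref{local}) as
\begin{alignat*}1
\prod_{i=1}^n\max\{|A(\theta_i)|_v,|B(\theta_i)|_v\}\geq C_v\|A,B\|_v^{n-2e}\rho_v^{e^2}|R|_v.
\end{alignat*}
Take logarithms and sum with the weights $w_v$. The left side becomes $n\,h(A(\theta)/B(\theta))$, and
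both $\rho_v$ and $|R|_v$ contribute zero. This proves the proposition.
\end{proof}

\section{Bounds for ideal lattices}\label{lattices}
Proposition \ref{propresultant} is strong for small $e$ only if $\sum_vw_v\log\|A,B\|_v$ is large.
In this section we construct the quadratic fields that will guarantee this.

We fix integers $m\geq1$ and $n\geq2$, an even integer $r\geq8$, and a real number $y\geq1$. We also fix a real cyclic
field $F$ of degree $m$, for instance inside the cyclotomic field of a prime congruent to $1$ modulo $2m$.
In this section and the next, the implied constants may depend on these data, but not on the large prime $q$ introduced below.

Given nonzero integers $a_1,\ldots,a_r$ and a set $I\subset\{1,\ldots,r\}$ we write
\begin{alignat*}1
P_I(x)=\prod_{i\in I}(1+x/a_i),\qquad Y(x)=\prod_{i=1}^r(1+x/a_i)^{1/2}\in1+x\IQ[[x]].
\end{alignat*}

\begin{lemma}\label{normal}
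There are distinct integers $a_1,\ldots,a_r$ with $c=a_1\cdots a_r<0$ and the following property.
Let $I\subset\{1,\ldots,r\}$ and $0\leq\mu,\nu\leq nr$, and let $U,V\in\IQ[x]$, not both zero, satisfy $\deg U\leq\mu$ and
$\deg V\leq\nu$. Then $UP_I+VY$ is not divisible by $x^{\mu+\nu+2}$.
\end{lemma}
\begin{proof}
The $\mu+\nu+2$ functions
\begin{alignat*}1
z^l\prod_{i\in I}(z+i)\quad(0\leq l\leq\mu),\qquad z^l\prod_{i=1}^r(z+i)^{1/2}\quad(0\leq l\leq\nu)
\end{alignat*}
are linearly independent over $\IC$, so their Wronskian is a nonzero algebraic function.
There are only finitely many triples $(I,\mu,\nu)$. Hence there are integers $s$ and $t>0$ with $-2<s/t<-1$ such that
none of the Wronskians vanishes at $s/t$. No nontrivial linear combination of the above functions vanishes there
to order $\mu+\nu+2$. Now put $a_i=s+it$, of which only $a_1$ is negative, and substitute $z=(s+x)/t$.
\end{proof}

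We fix such integers $a_i$. Green and Tao \cite[Theorem 1.2]{GT} proved that a set of primes of positive relative
density contains infinitely many arithmetic progressions of each length. We apply this to the primes that are inert in $F$,
with length $4\max|a_i|+1$, and we call the middle term $q$. This gives arbitrarily large primes $q$, and integers $0<d<q$, such that
\begin{alignat*}1
p_i=q+a_id\qquad(1\leq i\leq r)
\end{alignat*}
are distinct primes, inert in $F$, with $q/2<p_i<2q$. We put
\begin{alignat*}1
\omega=\sqrt{cp_1\cdots p_r},\qquad K=\IQ(\omega).
\end{alignat*}
Then $K$ is imaginary quadratic, and $|\Delta_K|\asymp q^r$. We write $N$ for the norm of an ideal of $K$, and a bar for complex
conjugation. Let $\fp_i$ be the ramified prime above $p_i$, and put $\fp_I=\prod_{i\in I}\fp_i$ and $p_I=N\fp_I$.

We have $p_i=a_id(1+q/(a_id))$, and the coefficients of $Y$ lie in $\IZ[1/(2c)]$. Hence
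\begin{alignat}1\label{embedding}
\omega\mapsto cd^{r/2}Y(q/d)
\end{alignat}
defines an embedding of $K$ in $\IQ_q$. Let $\fq$ be the corresponding prime ideal of norm $q$, and set
\begin{alignat*}1
\fa=\fq^r.
\end{alignat*}
In effect we are specializing a divisor class on a hyperelliptic curve to an ideal class, an idea which for elliptic curves
goes back to Buell \cite{Bue}. The determinant argument in the next proof is a classical one from Pad\'e approximation (see \cite{Mah}).

\begin{lemma}\label{short}
Let $I\subset\{1,\ldots,r\}$ and $1\leq e\leq n$. Then $\fp_I\fa^e$ contains two elements $\xi_1,\xi_2$, linearly independent
over $\IQ$, with
\begin{alignat*}1
|\xi_j|^2\ll N(\fp_I\fa^e)\,q^{r/2+3}.
\end{alignat*}
\end{lemma}
\begin{proof}
Let $M$ be the least integer with $2M\geq er+|I|+r/2$, and put $\mu=M-|I|$ and $\nu=M-r/2$.
Then $0\leq\mu,\nu\leq nr$ and $\mu+\nu\geq er$. By linear algebra there are nonzero pairs $(U_1,V_1)$ and $(U_2,V_2)$ in $\IZ[x]^2$,
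independent of $q$ and of degrees at most $(\mu+1,\nu)$ and $(\mu,\nu+1)$ respectively, such that $x^{\mu+\nu+2}$ divides
$U_jP_I+V_jY$. Lemma \ref{normal} forces $\deg U_1=\mu+1$ and $\deg V_2=\nu+1$. So $U_1V_2-U_2V_1$ has degree exactly
$\mu+\nu+2$. It is also divisible by $x^{\mu+\nu+2}$, and therefore it does not vanish at $q/d$. It follows that
\begin{alignat*}1
\xi_j=cd^{M+1}U_j(q/d)P_I(q/d)+d^{\nu+1}V_j(q/d)\,\omega\qquad(j=1,2)
\end{alignat*}
are linearly independent. They lie in $\IZ p_I+\IZ\omega\subset\fp_I$. The embedding (\ref{embedding}) sends $\xi_j$ to the value of
$cd^{M+1}(U_jP_I+V_jY)$ at $q/d$, and so $\xi_j\in\fq^{\mu+\nu+2}\subset\fa^e$. Finally, $|\xi_j|\ll q^{M+1}$ and
$2M+2\leq er+|I|+r/2+3$.
\end{proof}

From now on $k=FK$, a quadratic extension of $F$. For a fractional ideal $\fb$ and a finite place $v$ of $k$ let $|\fb|_v$ be the
absolute value of a local generator. For infinite $v$ we put $|\fb|_v=1$.
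The next lemma is the reason for asking that the $p_i$ be primes inert in $F$.

\begin{lemma}\label{large}
For $1\leq e\leq n$ and $z\in k^*$ we have
\begin{alignat*}1
\sum_vw_v\log\max\{|z|_v,|\bar z|_v|\fa/\bar\fa|_v^e\}\geq\frac{r-6}{4}\log q-O(1).
\end{alignat*}
\end{lemma}
\begin{proof}
The ideal $\fc=z\bar\fa^e\Oo_k+\bar z\fa^e\Oo_k$ is stable under conjugation. Hence it is the product of an ideal of $F$ and of
distinct primes ramified in $k/F$. Apart from divisors of $2c$, the ramified primes are the $\fp_i\Oo_k$.
Multiplying $z$ by an element of $F^*$ does not change our sum. As $F$ has finite class number, we may thus assume
that $\fc=\fb\fp_I$ for some $I$ and some integral ideal $\fb$ of bounded norm. The finite places then contribute
\begin{alignat}1\label{finitepart}
\sum_{v\nmid\infty}w_v\log|\fc\bar\fa^{-e}|_v=\frac12\log N\fa^e-\frac12\log p_I+O(1).
\end{alignat}

For at least one of the two elements $\xi$ in Lemma \ref{short} we have $z\bar\xi\neq\bar z\xi$.
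Since $z\bar\fa^e\subset\fp_I\Oo_k$, we can write $z\bar\xi=p_Iu$ with $u\in\Oo_k$. Moreover, $u-\bar u$ is divisible by all the
ramified primes $\fp_i\Oo_k$. So the product formula gives
\begin{alignat*}1
\sum_{v\mid\infty}w_v\log|z\bar\xi-\bar z\xi|_v\geq\log p_I+\frac r2\log q-O(1).
\end{alignat*}
For infinite $v$ we have $|z\bar\xi-\bar z\xi|_v\leq2|\xi|\max\{|z|_v,|\bar z|_v\}$. Inserting the bound for $|\xi|$ we get
\begin{alignat*}1
\sum_{v\mid\infty}w_v\log\max\{|z|_v,|\bar z|_v\}\geq\frac12\log p_I-\frac12\log N\fa^e+\frac{r-6}{4}\log q-O(1).
\end{alignat*}
Adding (\ref{finitepart}) proves the lemma.
\end{proof}

It remains to supply the totally ramified primes.

\begin{lemma}\label{sieve}
For large $q$ there are $\eta\in K$ and integral ideals $\ff,\fg$ with $\eta\Oo_K=\fa^n\ff\fg$ and $N\fg\ll1$, such that $f=N\ff$ is a
product of distinct primes which split in $K$ and do not divide $2cn\Delta_FN\fg$, and
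\begin{alignat*}1
q^{yr}\ll f\leq q^{yr+1}.
\end{alignat*}
\end{lemma}
\begin{proof}
We give the lattice $\Lambda=\fa^n$ the quadratic form $Q(\eta)=|\eta|^2/N\fa^n$. Its covolume is $\asymp q^{r/2}$, and by
Lemma \ref{short} it has two independent vectors with $Q\ll q^{r/2+3}$. As $yr+1>r/2+3$, a reduced basis shows that the number of
primitive vectors $\eta$ of $\Lambda$ with $Q(\eta)\leq q^{yr+1}$ is
\begin{alignat*}1
\gg W=q^{yr+1-r/2}.
\end{alignat*}
A sublattice of index $J$ contains $\ll1+Z/(Jq^{r/2})$ primitive vectors with $Q\leq Z$.
So only $O(W/q)$ of our vectors satisfy $Q(\eta)\leq q^{yr}$ or lie in some $\fp_i\Lambda$.
There are at most $\tau(\ell)$ ideals of norm $\ell$, where $\tau$ is the divisor function. Hence the number of our vectors that lie in
$\fl^2\Lambda$ for some integral ideal $\fl$ with $N\fl>\ell_0$ is
\begin{alignat*}1
\ll\sum_{\ell_0<\ell\leq q^{(yr+1)/2}}\tau(\ell)\left(1+\frac{W}{\ell^2}\right)\ll W\frac{\log q}{q^{1/2}}+W\frac{\log\ell_0}{\ell_0}.
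\end{alignat*}
Here we have used $y\geq1$. If $\ell_0$ is a large constant, some $\eta$ avoids all these exceptional sets.

As $\eta$ is primitive, the integral ideal $\eta\fa^{-n}$ is divisible by no rational prime.
Let $\fg$ be the part of it supported on the prime ideals that divide $2cn\Delta_F$ or occur more than once, and let $\ff$ be the
remaining part. Then $N\fg\ll\ell_0^3$, and $\ff$ has the required properties.
\end{proof}

\section{Unconditional results}\label{unconditional}
With $\eta$ as in Lemma \ref{sieve} we put $\beta=\eta/\bar\eta$, and we choose $\theta$ with $\theta^n=\beta$.
Let $S_+$ and $S_-$ be the sets of places of $k$ dividing $\ff$ and $\bar\ff$ respectively.
These places are unramified over $\IQ$, so $\ord_v\beta\equiv\pm1\pmod n$ for $v\in S_\pm$. In particular, $X^n-\beta$ is irreducible
over $k$. We are in the setting of Section \ref{radical}, with
\begin{alignat}1\label{rho}
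\lambda=\frac12\log f,\qquad\rho_v=|\fa/\bar\fa|_v\,|\fg/\bar\fg|_v^{1/n}.
\end{alignat}
All the $\theta_i$ lie on the unit circle, so complex conjugation preserves $K(\theta)$ and commutes with its embeddings. Therefore
\begin{alignat*}1
L_0=K(\theta)\cap\IR\qquad\text{and}\qquad L=k(\theta)\cap\IR=FL_0
\end{alignat*}
are totally real fields of degrees $n$ and $mn$.

\begin{lemma}\label{discriminant}
With $\kappa=\lfloor(n-1)/2\rfloor$ we have $|\Delta_{L_0}|\asymp q^{\kappa r}f^{n-1}$ and $|\Delta_L|\ll|\Delta_{L_0}|^m$.
\end{lemma}
\begin{proof}
A prime not dividing $2cnfp_1\cdots p_rN\fg$ is unramified in $K(\theta)$, because the valuations of $\beta$ above it are multiples of $n$.
The divisors of $2cnN\fg$ contribute a bounded factor. The divisors of $f$ are unramified in $K$, and totally and tamely
ramified in $K(\theta)/K$, hence also in $L_0$. They contribute $f^{n-1}$.

Let $\mathfrak{P}$ be a prime above $p_i$ in the Galois closure $K(\theta_1,\ldots,\theta_n)$. It is unramified over $K$, so its inertia
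group over $\IQ$ is generated by an involution $\sigma$ that is nontrivial on $K$.
The embeddings of $L_0$ are the restrictions of the $K$-embeddings $\theta\mapsto\theta_j$, and $\sigma$ permutes them by the rule
$\theta_j\mapsto1/\sigma(\theta_j)$. Since $\beta\equiv1\pmod{\fp_i}$, the $\theta_j$ reduce modulo $\mathfrak{P}$ to the $n$ distinct
$n$-th roots of unity, and this permutation reduces to inversion. So it is a product of $\kappa$ disjoint transpositions, and $p_i$
contributes $p_i^{\kappa}$.

The second assertion holds because $\Delta_L$ divides $\Delta_F^n\Delta_{L_0}^m$.
\end{proof}

\begin{corollary}\label{cor1}
Every $\alpha\in L\setminus F$ satisfies
\begin{alignat*}1
H(\alpha)^n\gg q^{(n-2)(r-6)/4}f^{1/2}.
\end{alignat*}
\end{corollary}
\begin{proof}
The numbers $\theta^j$ and $\alpha\theta^j$ with $0\leq j\leq n/2$ are linearly dependent over $k$. Hence $\alpha=A(\theta)/B(\theta)$ with
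coprime $A,B\in k[X]$ and $e=\max\{\deg A,\deg B\}\leq n/2$. As $k\cap\IR=F$ we have $\alpha\notin k$, and so $e\geq1$. We claim that
\begin{alignat}1\label{tradeoff}
n\,h(\alpha)\geq(n-2e)\frac{r-6}{4}\log q+\frac e2\log f-O(1).
\end{alignat}
For $2e=n$ this is Proposition \ref{propresultant}.

Suppose that $2e<n$, and put $A^*=X^e\bar A(1/X)$ and $B^*=X^e\bar B(1/X)$. Since $\alpha$ is real and $\bar\theta=1/\theta$, the polynomial
$AB^*-A^*B$ vanishes at $\theta$. Its degree is less than $n$, so it is zero. Thus $(A^*,B^*)=\varepsilon(A,B)$ with $\varepsilon\in k$,
and applying $*$ once more gives $\varepsilon\bar\varepsilon=1$. By Hilbert's Theorem 90 we can rescale $(A,B)$ so that $\varepsilon=1$.
Then $A_e=\bar A_0$ and $B_e=\bar B_0$. One of $A_0$ and $B_0$, say $z$, is nonzero, and
\begin{alignat*}1
\|A,B\|_v\geq\max\{|z|_v,|\bar z|_v\rho_v^e\}
\end{alignat*}
for all $v$. Now (\ref{tradeoff}) follows from Proposition \ref{propresultant}, Lemma \ref{large} and (\ref{rho}), since $N\fg\ll1$.

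Because $f\gg q^r$, the coefficient of $e$ in (\ref{tradeoff}) is positive for large $q$. So we may replace $e$ by $1$, which yields the statement.
\end{proof}

To prove Theorem \ref{th1} we take $n=b$, $m=D/b$ and $y=1$, so that $q^r\ll f\leq q^{r+1}$.
No generator of $L$ lies in $F$. Hence Corollary \ref{cor1} and Lemma \ref{discriminant} give
\begin{alignat*}1
\delta(L)\gg q^{(r-6)/4},\qquad|\Delta_L|\ll q^{3m(b-1)(r+1)/2}.
\end{alignat*}
We may assume $\gamma>0$. By hypothesis $\gamma<1/(6m(b-1))$, so we can choose $r$ with
\begin{alignat*}1
\gamma<\frac{r-6}{r+1}\cdot\frac{1}{6m(b-1)}.
\end{alignat*}
Then $\delta(L)>|\Delta_L|^{\gamma}$ for all large $q$ in our sequence. As $\delta(L)$ tends to infinity with $q$, infinitely many
different fields occur. This proves Theorem \ref{th1}.

\section{Fields from curves of genus one}\label{genusone}
Let $n\geq3$ be odd, and let $F$ be any number field, of degree $m$ say. Let $C$ be a curve of genus one over $\IQ$ such that
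\begin{alignat}1\label{index}
\text{the degree of every $F$-rational divisor on $C$ is divisible by $n$,}
\end{alignat}
and let $\varphi:C\to\IP^1$ be a morphism of degree $n$ over $\IQ$. If $t\in\IQ$ is not a branch point, then $\varphi^{-1}(t)$ is a
single orbit under $\Gal(\Qbar/F)$. The field of definition $L_t$ of one of its points therefore satisfies $[L_t:\IQ]=[FL_t:F]=n$.
In this section the implied constants depend only on $F$, $C$ and $\varphi$.

\begin{proposition}\label{propgenusone}
For all but finitely many $t\in\IQ$, and for all $\alpha\in FL_t\setminus F$, we have
\begin{alignat*}1
H(\alpha)^{2n}H(t)^n\gg|\Delta_{L_t}|.
\end{alignat*}
\end{proposition}
\begin{proof}
Over $\Qbar$ we choose a connected unramified double cover $\psi:C'\to C$, with involution $\iota$.
We also choose a point $O'\in C'$, with image $O\in C$, such that $\psi^*(\varphi^*(\infty)-nO)$ is not principal. This excludes only
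finitely many points. Let $g_1=1,g_2,\ldots,g_n$ be a basis of the Riemann--Roch space $\mathcal{L}(nO')$, and let $k\supset F$ be a
number field over which all of this is defined. Suppose that $t\neq\varphi(O)$ is not a branch point, and let $Z$ be the set of the $2n$
points of $C'$ above $t$. We regard $\alpha$ as a $\Gal(\Qbar/F)$-equivariant function on $\varphi^{-1}(t)$, and pull it back to $Z$.

We first show that the $2n$ functions $g_j,\alpha g_j$ on $Z$ are linearly independent. Suppose that $g=\alpha g'$ on $Z$, with
$g,g'\in\mathcal{L}(nO')$ not both zero. Then $g'\neq0$, since a nonzero $g$ has at most $n$ zeros. The function
$g\cdot(g'\circ\iota)-(g\circ\iota)\cdot g'$ lies in $\mathcal{L}(n\psi^*O)$ and vanishes on $Z$, so it is zero by the choice of $O'$.
Hence $g/g'=R\circ\psi$ for a function $R$ on $C$, of degree $e$ say. We have $2e\leq n$, and $g$ and $g'$ have at most $n-2e$ common zeros.

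At a point of $\varphi^{-1}(t)$ we have $R=\alpha$, unless both points above it are common zeros. As $n$ is odd, there are at most
$(n-2e-1)/2$ such exceptions. The same holds for $R^\sigma$ whenever $\sigma\in\Gal(\Qbar/F)$. So $R-R^\sigma$ has at least $2e+1$ zeros
and at most $2e$ poles, and thus $R$ is defined over $F$. Now (\ref{index}) forces $e=0$, and we get $\alpha\in F$, a contradiction.

Next we use Silverman's determinant argument \cite{Sil}. Our $2n$ functions form a basis $\omega_1,\ldots,\omega_{2n}$ of the
\'etale $k$-algebra $\mathcal{A}$ attached to $Z$. Let $\mathfrak{d}$ be the relative discriminant of its maximal order.
At a finite place $v$ of $k$ we can divide the $\omega_j$ by a local generator of the fractional ideal of that order which they generate. This shows that
\begin{alignat*}1
|\det(\omega_j(z))|_v\leq|\mathfrak{d}|_v^{1/2}\prod_{z\in Z}\max_j|\omega_j(z)|_v.
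\end{alignat*}
At an infinite place the same holds with $(2n)!$ in place of $|\mathfrak{d}|_v^{1/2}$.
Since $\mathcal{A}$ has rank $2[k:\IQ]$ over $L_t$, the norm of $\mathfrak{d}$ is $\gg|\Delta_{L_t}|^{2[k:\IQ]}$. The product formula gives
\begin{alignat*}1
2n\,h(\alpha)+\sum_{z\in Z}h(g_1(z):\cdots:g_n(z))\geq\log|\Delta_{L_t}|-O(1).
\end{alignat*}
Up to $O(1)$, the sum over $Z$ is the projective height of the form $\prod_{z\in Z}\sum_jg_j(z)T_j$ (see \cite[Section 1.6]{BG}).
This form is the value at $t$ of the norm of $\sum_jg_jT_j$ along $\varphi\circ\psi$. So its coefficients are fixed rational functions
of $t$, regular except for a pole of order at most $n$ at $\varphi(O)$. Its height is therefore at most $n\,h(t)+O(1)$, which proves the proposition.
\end{proof}

Let $G\in\IZ[U,V]$ be a binary form without repeated factors whose zeros are the branch points of $\varphi$.

\begin{corollary}\label{cor2}
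Suppose that, for all large $T$ and a positive proportion of the pairs $1\leq u,v\leq T$, the largest square dividing $G(u,v)$ is
bounded by a fixed constant. Then there are infinitely many fields $L$ of degree $D=mn$ with $\delta(L)\gg|\Delta_L|^{1/(4D)}$.
\end{corollary}
\begin{proof}
Let $G_j$ be the irreducible factors of $G$, and let $n-r_j$ be the number of points of $C$ above a zero of $G_j$.
The Riemann--Hurwitz formula gives $\sum_jr_j\deg G_j=2n$.

Away from finitely many primes, $\varphi$ spreads out to a tame cover of $\IP^1_{\IZ}$ whose branch divisor $G=0$ is \'etale over the base.
By Abhyankar's Lemma this cover is, \'etale locally, a union of covers obtained by extracting a root of a local equation of the branch
divisor. If $p$ divides $G(u,v)$ exactly once, then at $t=u/v$ this equation specializes to a uniformizer at $p$.
Hence $\ord_p\Delta_{L_t}=r_j$, where $j$ is the index with $p\mid G_j(u,v)$.

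For the pairs in the hypothesis we conclude that $|\Delta_{L_t}|\gg\prod_j|G_j(u,v)|^{r_j}$.
After discarding a small proportion of them we have $|G_j(u,v)|\gg T^{\deg G_j}$ for all $j$, and so
\begin{alignat*}1
|\Delta_{L_t}|\gg T^{2n}\geq H(t)^{2n}.
\end{alignat*}
For $L=FL_t$ Proposition \ref{propgenusone} now gives $\delta(L)\gg|\Delta_{L_t}|^{1/(4n)}\gg|\Delta_L|^{1/(4D)}$.
\end{proof}

We can now prove Theorem \ref{th2}. Suppose first that the $abc$ conjecture holds, and take $F=\IQ$ and $n=D$.
Stein \cite{Ste} has shown that every odd $n$ is the index, that is, the least positive degree of a rational divisor, of some curve $C$ of
genus one over $\IQ$. Then (\ref{index}) holds, and any nonconstant function in the Riemann--Roch space of a rational divisor of degree
$n$ has degree $n$. Granville \cite{Gra} has shown that under the $abc$ conjecture every binary form without repeated factors satisfies the
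hypothesis of Corollary \ref{cor2}. This settles the first case.

Suppose next that $5$ divides $D$. We take $n=5$, a field $F$ of degree $D/5$, and an odd prime $\ell$ that is unramified in $F$.
Let $E$ be the smooth projective model of
\begin{alignat}1\label{quintic}
s\left(s+\frac{5x^2-1}{2}\right)=x^5.
\end{alignat}
The substitution $w=(s+x^2)/(1+x)$ identifies $E$ with the elliptic curve $2w^2+xw-w=2x^3-x^2$.
The function $s$ has degree $5$. It is totally ramified over $0$ and $\infty$, and it ramifies at the points $(x,s)=(0,1/2)$ and $(1/2,1/8)$.
By the Riemann--Hurwitz formula there is no further ramification. So the equation $\ell t^5=s$ defines an unramified cover $C$ of $E$,
of genus one, on which $\varphi=t$ has degree $5$, and
\begin{alignat*}1
G=(2\ell U^5-V^5)(8\ell U^5-V^5).
\end{alignat*}
Greaves \cite{Gre} proved that a binary form without repeated factors or fixed square divisor, whose irreducible factors have degree at
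most $6$, takes squarefree values at a positive proportion of pairs. This applies to $G$, as $G(0,1)=1$.

It remains to check (\ref{index}). Every $F$-rational divisor is equivalent to one that avoids the zeros and poles of $t$.
Consider a closed point over $F$ with $t\neq0,\infty$, and let $\ord$ be a normalized valuation of its residue field above $\ell$.
If $\ord x\geq0$, then both factors on the left of (\ref{quintic}) are integral and at least one is a unit.
If $\ord x<0$, then $2\ord s=5\ord x$. In both cases $5$ divides $\ord s$, and hence also $\ord\ell$.
So all ramification indices over $F$ at places above $\ell$ are multiples of $5$, and the same is true of the degree of the point.
This proves Theorem \ref{th2}.

\section{Cluster points}\label{cluster}
A real number is a cluster point in degree $D$ if each of its neighbourhoods contains $\log\delta(L)/\log|\Delta_L|$ for infinitely many
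fields $L$ of degree $D$. Vaaler and Widmer \cite{VW} asked how these points are distributed. Individual ones were located in
\cite{Rupp}, \cite{Dub}, \cite{Wid} and \cite{BV2}. Corollary \ref{cor1} is essentially sharp, and this yields a whole interval.

\begin{corollary}\label{corcluster}
For $D>3$ every point of the interval
\begin{alignat*}1
\left[\frac{1}{2D(D-1)},\frac{1}{6(D-1)}\right]
\end{alignat*}
is a cluster point in degree $D$.
\end{corollary}
\begin{proof}
We use the fields of Section \ref{unconditional} with $m=1$, $n=D$ and arbitrary $y\geq1$, and with the same convention on constants.
Let $\xi_1,\xi_2\in\fa$ be given by Lemma \ref{short} with $I=\emptyset$ and $e=1$. The number
\begin{alignat*}1
\alpha=\frac{\theta\bar\xi_2-\xi_2}{\xi_1-\theta\bar\xi_1}
\end{alignat*}
is real and satisfies $K(\alpha)=K(\theta)$, so it generates $L$. It is a root of the nonzero polynomial
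\begin{alignat*}1
\frac{\eta(\bar\xi_1X+\bar\xi_2)^n-\bar\eta(\xi_1X+\xi_2)^n}{N\fa^n\sqrt{\Delta_K}},
\end{alignat*}
which lies in $\IZ[X]$ because $\eta\in\fa^n$. Estimating its coefficients, and using Corollary \ref{cor1}, we get
\begin{alignat*}1
q^{(n-2)(r-6)/4}f^{1/2}\ll\delta(L)^n\ll q^{n(r+6)/4-r/2}f^{1/2}.
\end{alignat*}
We combine this with Lemmas \ref{sieve} and \ref{discriminant}, and let first $q$ and then $r$ tend to infinity. It follows that
\begin{alignat*}1
\frac{n-2+2y}{4n(\kappa+(n-1)y)}
\end{alignat*}
is a cluster point for every $y\geq1$. This continuous function of $y$ is at least $1/(6(n-1))$ at $y=1$, and it tends to $1/(2n(n-1))$
as $y\to\infty$. The set of cluster points is closed, and so the corollary follows.
\end{proof}

For odd $D$ the upper bound of Bhargava and Vemulapalli \cite[Theorem 1]{BV2} and Theorem \ref{th1} place the largest cluster point in the range
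\begin{alignat*}1
\frac{b}{6D(b-1)}\leq\limsup_{[L:\IQ]=D}\frac{\log\delta(L)}{\log|\Delta_L|}\leq\frac{D-1}{D(2D-1)}.
\end{alignat*}
Under the hypothesis of Theorem \ref{th2} it is at least $1/(4D)$. Its exact value remains open for every odd $D>3$, and it would be
interesting to know whether it equals $1/(4D)$ whenever $b\geq5$.

\end{document}
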